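\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm\itshape}
{\endinnercustomthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\jaeg}{\mathcal{J}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\conv}{Conv}

\begin{document}

\title[Symmetric edge polytopes via lexicographic flows]{Jaeger trees and symmetric edge polytopes via lexicographic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
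K\'alm\'an and T\'othm\'er\'esz showed that the $h^*$-vector of a symmetric edge polytope counts Jaeger trees by their tail-edges. We give a short, self-contained proof. It rests on one observation: if flows are read along the tours of their supporting trees, then the Jaeger condition is the optimality criterion for the lexicographic order. Both known shellings of the Jaeger dissection follow as well.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\cG=(V,E)$ be a connected simple graph on $n\ge2$ vertices, and write $\mathbf v$ for the unit vector of $\R^V$ indexed by $v\in V$. The \emph{symmetric edge polytope} \cite{MHNOH} of $\cG$ is
\[P_\cG=\conv\{\pm(\mathbf u-\mathbf v)\mid uv\in E\}.\]
Much of the interest in its $h^*$-polynomial came from the $\gamma$-positivity conjecture of Ohsugi and Tsuchiya \cite{OT}, which Ferroni \cite{Ferroni} recently disproved with the help of a spanning tree formula for $h^*$.

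We are concerned with the formula of K\'alm\'an and T\'othm\'er\'esz \cite{KT_ribbon}. Each facet of $P_\cG$ corresponds to an oriented spanning subgraph of $\cG$, its facet graph. Fix a vertex $b_0$, and give every facet graph its own ribbon structure and its own starting edge at $b_0$. These data prescribe a tour around each spanning tree. The tree is a Jaeger tree if the tour meets every non-tree edge first at its tail, and the tail-edges of the tree are those that point away from $b_0$. The main result of \cite{KT_ribbon} is the following.

\begin{customthm}{\ref{thm:main}}
The coefficient $(h^*_{P_\cG})_i$ is the number of Jaeger trees, in all facet graphs together, that have exactly $i$ tail-edges.
\end{customthm}

The original proof takes a shellable dissection of each facet from \cite{KT_semibalanced} and merges these into one shelling. The shortest proof that we know of combines two other results. One is that Jaeger trees dissect each facet \cite[Theorem 5.8]{KT_semibalanced}. This is obtained by two separate arguments, one for the disjointness of the interiors and one for covering. The other is that the formula holds for every dissection by spanning trees \cite[Theorem 1.1]{KT_activities}. This is obtained by removing from each simplex the facets visible from a generic point, following \cite{KV} and \cite[Proposition 4.6]{HJM}.

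Our proof uses neither result, and needs nothing beyond elementary convexity. Given a generic point $\bp$ in the cone over a facet, consider the spanning trees that carry a nonnegative flow with boundary $\bp$. Each of them spells a word, namely the list of flow values along its own tour. We show that \emph{a tree is a Jaeger tree if and only if its word is the least one}. As there is exactly one least word, covering and disjointness come at once, with no edge exchanges and no separating hyperplanes. A small shift of $\bp$ and a geometric series then give the theorem.

Several ingredients have predecessors. The closest is \cite[Lemma 5.12]{KT_semibalanced}, which says that among the trees whose simplices contain a given point, the first one in a certain order is a Jaeger tree. Our change is to compare flows rather than trees. Flows form a convex set, so minimality can be tested on fundamental cycles, as in the lexicographic simplex method \cite{DOW}, and the implication becomes an equivalence. Directing a cycle by its extreme edge is familiar from Postnikov's external semi-activity (see \cite{KT_activities}) and from circuit signatures \cite{BBY}; Ding \cite{Ding} relates signatures and tours to dissections. The shift of $\bp$ is the half-open method of \cite{KV,HJM,KT_activities}, applied to cones. In network optimization it appears in Cunningham's strongly feasible trees \cite{Cunningham}.

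Section \ref{sec:prep} contains the definitions and Section \ref{sec:main} the proof. The remaining two sections are not needed for the main theorem. They recover, by the same means, the two shellings of \cite{KT_ribbon} and its description of the Jaeger trees with one tail-edge.

\section{Preparations}
\label{sec:prep}

\subsection{The polytope and its facets}

For $\bp\in\R^V$ and $S\subseteq V$, let $\bp(S)$ be the sum of the coordinates of $\bp$ over $S$. The polytope $P_\cG$ spans the space $H=\{\bp\mid\bp(V)=0\}$ and is the unit ball of a norm $\|\cdot\|$ on $H$. As $\dim H=n-1$, the \emph{$h^*$-polynomial} is defined by
\begin{equation}\label{eq:ehrhart}
\sum_{k\ge0}|kP_\cG\cap\Z^V|\,t^k=\frac{h^*_{P_\cG}(t)}{(1-t)^{n}}.
\end{equation}

For a directed edge $e=\overrightarrow{uv}$ put $\bx_e=\mathbf v-\mathbf u$. For a digraph $G$, let $C_G$ be the cone generated by the vectors of its edges. The base node $b_0\in V$ is fixed throughout.

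Each facet of $P_\cG$ is the set where some linear functional $l$ attains its maximum $1$ over $P_\cG$. We write $l(\bp)=\sum_v l(v)p_v$, normalized by $l(b_0)=0$, and call $l$ the \emph{layering} of the facet. The \emph{facet graph} $G$ consists of the directed edges $e$ with $\bx_e$ in the facet, that is, of those $\overrightarrow{uv}$ with $uv\in E$ and $l(v)-l(u)=1$ (cf.\ \cite[Theorem 3.1]{HJM}). The edges of $\cG$ that do not occur in $G$ are \emph{hidden}. Since the facet spans $H$, the graph $G$ is connected and spanning. Hence $l$ is integer valued on $V$, and any oriented spanning tree of $G$ determines $l$ and $G$.

The cones $C_G$ over the facets cover $H$, and no interior point of one lies in another. On $C_G$ we have
\begin{equation}\label{eq:norm}
\Big\|\sum_{e\in G}a_e\bx_e\Big\|=l\Big(\sum_{e\in G}a_e\bx_e\Big)=\sum_{e\in G}a_e\qquad(a_e\ge0).
\end{equation}

\subsection{Flows and spanning trees}

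Let $G$ be a facet graph. Each edge $uv$ of $G$ gives two \emph{darts}, $(u,v)$ and $(v,u)$, and we identify $\overrightarrow{uv}$ with $(u,v)$. A \emph{flow} is a real function $\psi$ on the darts with $\psi(v,u)=-\psi(u,v)$. Its \emph{boundary} is $\sum_{e\in G}\psi(e)\bx_e$, and it is \emph{nonnegative} if $\psi(e)\ge0$ for all $e\in G$.

Let $T$ be a spanning tree of $G$, with its edges oriented as in $G$. For $e\in T$, let $S_e$ be the vertex set of the component of $T-e$ that avoids $b_0$. We call $e$ a \emph{tail-edge} if it points into $S_e$, and a \emph{head-edge} otherwise. The vectors $\bx_e$, $e\in T$, form a basis of $H$. So each $\bp\in H$ is the boundary of a unique flow $\varphi_T$ supported in $T$, and $\bp\in C_T$ means that $\varphi_T$ is nonnegative. Summing coordinates over $S_e$ gives
\begin{equation}\label{eq:treeflow}
\varphi_T(e)=\begin{cases}\phantom{-}\bp(S_e)&\text{if $e$ is a tail-edge,}\\-\bp(S_e)&\text{if $e$ is a head-edge.}\end{cases}
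\end{equation}
In particular, $\bp$ is a lattice point if and only if $\varphi_T$ is integral.

For $e\in G-T$, let $z_e$ be the unit flow around the cycle of $T+e$, in the direction of $e$. Every flow $\psi$ with boundary $\bp$ satisfies
\begin{equation}\label{eq:cycles}
\psi-\varphi_T=\sum_{e\in G-T}\psi(e)\,z_e,
\end{equation}
because the two sides have boundary zero and agree outside $T$.

\subsection{Tours and Jaeger trees}

A \emph{ribbon structure} is a cyclic order of the darts leaving each vertex. For every facet graph, choose any ribbon structure and any \emph{base dart} leaving $b_0$. The choices for different facets may be unrelated.

The \emph{tour} \cite{Bernardi} of a spanning tree $T$ is a sequence of darts that begins with the base dart. If $uv\notin T$, then $(u,v)$ is \emph{skipped}, and is followed by its successor at $u$. If $uv\in T$, then $(u,v)$ is \emph{traversed}, and is followed by the successor of $(v,u)$ at $v$. The tour ends just before the base dart would recur. We include a proof of the following basic fact, cf.\ \cite[Lemma 5]{Bernardi}.

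\begin{lemma}\label{l:tour}
The tour lists every dart once. For $e\in T$, the dart of $e$ that enters $S_e$ is immediately followed by a block consisting of all darts that start in $S_e$. The block ends with the other dart of $e$.
\end{lemma}

\begin{proof}
We prove the assertions about blocks by induction on $|S_e|$. After entering $S_e$ through $(u,v)$, the tour runs through the darts at $v$ in cyclic order, finishing with $(v,u)$. By induction, any other tree dart at $v$ interrupts this only by its own block, after which the tour resumes with the next dart at $v$. The same reasoning at $b_0$ shows that every dart is listed once.
\end{proof}

\begin{defn}[Jaeger tree \cite{KT_semibalanced}]
A spanning tree $T$ of $G$ is a \emph{Jaeger tree} if $(u,v)$ precedes $(v,u)$ in its tour for every $\overrightarrow{uv}\in G-T$. We write $\jaeg(\cG)$ for the set of the Jaeger trees of all facet graphs.
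\end{defn}

\section{Lexicographic flows and the $h^*$-vector}
\label{sec:main}

For a flow $\psi$, let $\psi[T]$ be the sequence of its values along the tour of $T$. Sequences are compared lexicographically, so a sequence is $>0$ when its first nonzero term is positive. The sequences that are $\ge0$ form a convex cone.

\begin{lemma}\label{l:sign}
A spanning tree $T$ of $G$ is a Jaeger tree if and only if $z_e[T]>0$ for all $e\in G-T$.
\end{lemma}

\begin{proof}
Let $e\in G-T$. Let $d$ be the earlier dart of $e$ in the tour, and let $c$ be the earliest of all darts on the cycle of $T+e$. The Jaeger condition for $e$ says that $z_e(d)=1$, so it suffices to show that $z_e(c)=z_e(d)$.

Suppose that $c\ne d$. Then $c$ is the earlier dart of some $g\in T$, so it enters $S_g$. The cycle crosses between $S_g$ and its complement exactly at $g$ and at $e$. Both darts of $e$ come after $c$, and by Lemma \ref{l:tour} the one starting in $S_g$ comes first. Thus $c$ enters $S_g$ and $d$ leaves it, which means that they run the same way around the cycle.
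\end{proof}

Call $\bp\in H$ \emph{generic} if $\bp(S)\neq0$ whenever $\emptyset\ne S\subsetneq V$. By \eqref{eq:treeflow}, the flow $\varphi_T$ is then nonzero on every edge of $T$.

\begin{prop}\label{prop:unique}
For a facet graph $G$ and a generic point $\bp\in C_G$, exactly one Jaeger tree $T$ of $G$ has $\bp\in C_T$.
\end{prop}

\begin{proof}
Let $F$ be the set of nonnegative flows in $G$ with boundary $\bp$. It is nonempty, and bounded by \eqref{eq:norm}, so it is a polytope. The support of a vertex of $F$ contains no cycle, since flow could be pushed around that cycle in both directions. It is also connected and spanning, since $\bp$ sums to zero on each component. Hence
\[F=\conv\{\varphi_T\mid T\in\mathcal T\},\]
where $\mathcal T$ is the set of spanning trees $T$ of $G$ with $\bp\in C_T$.

Define the \emph{word} of $T\in\mathcal T$ to be $w(T)=\varphi_T[T]$. A letter is nonzero exactly when its dart is traversed, so the first $k$ letters determine the first $k+1$ darts of the tour. Consequently, distinct trees $T,T'\in\mathcal T$ have distinct words, and their tours coincide up to and including the first position where the words differ. The sequences $w(T')-w(T)$ and $(\varphi_{T'}-\varphi_T)[T]$ therefore have the same first nonzero term. For $T\in\mathcal T$ we obtain
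\begin{align*}
w(T)\text{ is the least word}
&\iff(\varphi_{T'}-\varphi_T)[T]\ge0\ \text{ for all }T'\in\mathcal T\\
&\iff(\psi-\varphi_T)[T]\ge0\ \text{ for all }\psi\in F\\
&\iff z_e[T]>0\ \text{ for all }e\in G-T.
\end{align*}
The second equivalence is convexity. In the third, $\Leftarrow$ follows from \eqref{eq:cycles}. For $\Rightarrow$ take $\psi=\varphi_T+\varepsilon z_e$, which lies in $F$ for small $\varepsilon>0$ because $\varphi_T$ is positive on $T$. By Lemma \ref{l:sign}, the Jaeger trees in $\mathcal T$ are thus the trees with the least word, and there is exactly one of those.
\end{proof}

\begin{ex}
Let $G$ be the $4$-cycle with edges $\overrightarrow{v_0v_1}$, $\overrightarrow{v_2v_1}$, $\overrightarrow{v_2v_3}$, $\overrightarrow{v_0v_3}$ and base dart $(v_0,v_1)$, and let $\bp=(-2,3,-5,4)$. Then $\mathcal T$ consists of $G-\overrightarrow{v_0v_1}$ and $G-\overrightarrow{v_0v_3}$. Their words are $(0,2,-2,3,0,-3,2,-2)$ and $(2,-1,4,0,-4,1,-2,0)$, and indeed only the first tree is a Jaeger tree.
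\end{ex}

To deal with points that are not generic, we use the half-open cones
\[C_T^\circ=\Big\{\sum_{e\in T}a_e\bx_e\ \Big|\ a_e>0\text{ for tail-edges},\ a_e\ge0\text{ for head-edges}\Big\}.\]

\begin{prop}\label{prop:partition}
The cones $C_T^\circ$, $T\in\jaeg(\cG)$, partition $H$.
\end{prop}

\begin{proof}
Given $\bp\in H$, put $\bp'=\bp-\varepsilon\sum_{v\in V}(\mathbf v-\mathbf b_0)$ with a small $\varepsilon>0$. For nonempty $S\subseteq V-b_0$, the number $\bp'(S)=\bp(S)-\varepsilon|S|$ is positive if $\bp(S)>0$ and negative otherwise. So $\bp'$ is generic, and \eqref{eq:treeflow} shows that $\bp\in C_T^\circ$ if and only if $\bp'\in C_T$.

Take a facet graph $G$ with $\bp'\in C_G$. By Proposition \ref{prop:unique}, exactly one Jaeger tree $T$ of $G$ has $\bp'\in C_T$. Being generic, $\bp'$ is interior to $C_T\subseteq C_G$, so it lies in the cone of no other facet.
\end{proof}

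\begin{thm}\label{thm:main}
Let $\tau(T)$ be the number of tail-edges of $T$. For any choice of ribbon structures and of base darts at $b_0$,
\[h^*_{P_\cG}(t)=\sum_{T\in\jaeg(\cG)}t^{\tau(T)}.\]
\end{thm}

\begin{proof}
By \eqref{eq:treeflow}, the lattice points of $C_T^\circ$ are the sums $\sum_{e\in T}a_e\bx_e$ with integers $a_e\ge1$ on the tail-edges and $a_e\ge0$ on the head-edges. By \eqref{eq:norm}, such a point has the integer norm $\sum a_e$. Hence Proposition \ref{prop:partition} gives
\[\sum_{k\ge0}|kP_\cG\cap\Z^V|\,t^k=\frac1{1-t}\sum_{\bp\in H\cap\Z^V}t^{\|\bp\|}=\frac1{1-t}\sum_{T\in\jaeg(\cG)}\frac{t^{\tau(T)}}{(1-t)^{n-1}}.\]
Compare this with \eqref{eq:ehrhart}.
\end{proof}

\section{Shellability}
\label{sec:shelling}

For $T\in\jaeg(\cG)$, the set $\sigma_T=C_T\cap P_\cG$ is the simplex with vertices $\mathbf0$ and $\bx_e$, $e\in T$. It is unimodular by \eqref{eq:treeflow}. By Proposition \ref{prop:partition}, these simplices \emph{dissect} $P_\cG$: they cover it and have disjoint interiors. An ordering of them is a \emph{shelling} if each simplex after the first meets the union of its predecessors in the union of one or more of its facets. We recall the two orders of \cite{KT_ribbon} and treat them together.

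\subsection{The two orders}

Suppose that the tour of a Jaeger tree $T$ of $G$ meets an edge for the first time, at the dart $(u,v)$. We give the edge a \emph{type} according to the following table. The Jaeger property leaves no other case.
\[
\begin{array}{c|cccc}
\text{type}&1&2&3&4\\ \hline
\rule{0pt}{2.8ex}\text{status}&\overrightarrow{vu}\in T&uv\text{ hidden}&\overrightarrow{uv}\in G-T&\overrightarrow{uv}\in T\\
l(v)-l(u)&-1&0&1&1
\end{array}
\]
The edges of type $4$ are the tail-edges. Type $2$ occurs only if the tour is taken in $\cG$ rather than in $G$, as in the first of the two definitions below.

For the \emph{quadratic order}, fix a ribbon structure and a base dart for $\cG$, and let all facet graphs inherit them. Thus the tour of $T$ in $G$ is its tour in $\cG$ with the hidden darts erased. Take all tours in $\cG$, and order $\jaeg(\cG)$ lexicographically by the sequences of types. Two tours coincide for as long as their types do, so this is a total order.

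For the \emph{face-by-face order}, the ribbon structures and base darts may vary with the facet. Choose weights $f\colon V\to\R$ that sum to zero, are negative on $V-b_0$, and make the numbers $f(G)=\sum_vf(v)l(v)$ distinct. List the facet graphs by decreasing $f(G)$. Order the Jaeger trees within each facet graph $G$ by their sequences of types, taking the tours in $G$.

\subsection{Both orders are shellings}

\begin{lemma}\label{l:first}
If $T,T'\in\jaeg(\cG)$ are distinct and $\bp\in C_T^\circ\cap C_{T'}$, then $T$ precedes $T'$ in either order.
\end{lemma}

\begin{proof}
Let $G,G'$ be the facet graphs of $T,T'$, with layerings $l,l'$. Let $\varphi,\varphi'$ be the flows on $T,T'$ with boundary $\bp$, extended by zero to $\cG$. By \eqref{eq:norm},
\[\sum_{e\in T}\varphi(e)=\|\bp\|=l'(\bp)=\sum_{e\in T}\varphi(e)\,l'(\bx_e).\]
As $l'(\bx_e)\le1$, every $e\in T$ with $\varphi(e)>0$ belongs to $G'$. By symmetry, both flows are nonnegative flows in both $G$ and $G'$. So \eqref{eq:cycles} and Lemma \ref{l:sign} give
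\begin{equation}\label{eq:both}
(\varphi'-\varphi)[T]\ge0\qquad\text{and}\qquad(\varphi'-\varphi)[T']\le0.
\end{equation}
Hidden darts only insert zeros into these sequences.

Next we claim that $l\le l'$ at every vertex. Walk along $T$ away from $b_0$. A tail-edge has $\varphi>0$, so it lies in $G'$ and both $l$ and $l'$ rise by $1$. Along a head-edge, $l$ drops by $1$ and $l'$ drops by at most $1$. This proves the claim. If $G\ne G'$, it follows that $f(G)>f(G')$, which settles that case for the face-by-face order.

In all remaining cases the order is decided by types. Let $(u,v)$ be the dart at which the types first disagree. Both tours have reached $u$ along the same directed edges, so $l(u)=l'(u)$, and therefore $l(v)-l(u)\le l'(v)-l'(u)$. By the table, $T$ has the smaller type unless the types are $4$ for $T$ and $3$ for $T'$. But then $\varphi(u,v)>0=\varphi'(u,v)$. This is impossible, since by \eqref{eq:both} the flow $\varphi'-\varphi$ vanishes on any common initial segment of the two tours.
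\end{proof}

\begin{thm}[{\cite[Theorems 3.3 and 3.12]{KT_ribbon}}]
Both orders are shellings. In each, $\sigma_T$ is attached along the facets opposite to the vertices $\bx_e$, where $e$ runs over the tail-edges of $T$. The same holds for the dissection of the boundary of $P_\cG$ by the simplices $C_T\cap\partial P_\cG$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:partition} and Lemma \ref{l:first}, a point lies in $C_T^\circ$ exactly when $C_T$ is the earliest cone that contains it. Therefore
\[C_T\cap\bigcup_{T'<T}C_{T'}=C_T\setminus C_T^\circ=\bigcup_{e\text{ tail-edge of }T}C_{T-e}.\]
If $T$ is not the first tree, then the left side contains $\mathbf0$, so $T$ has a tail-edge. Now intersect with $P_\cG$ or with its boundary.
\end{proof}

\section{Trees with one tail-edge and $\gamma_1$}
\label{sec:gamma}

Applying Proposition \ref{prop:partition} to $\mathbf 0$ shows that exactly one Jaeger tree $T_1$ has no tail-edge. Applying it to the vertices of $P_\cG$ gives a short proof of \cite[Lemma 4.2]{KT_ribbon}.

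\begin{prop}
Let $e$ be an edge of $\cG$ with either orientation. The number of Jaeger trees whose only tail-edge is $e$ is $0$ if $e\in T_1$, and $1$ otherwise.
\end{prop}

\begin{proof}
If $\bx_e\in C_T$, then its coefficients are nonnegative integers with sum $\|\bx_e\|\le1$, so $e\in T$. Thus $\bx_e\in C_T^\circ$ if and only if $T$ contains $e$ and has no tail-edge different from $e$. Exactly one Jaeger tree has this property, and it is $T_1$ precisely when $e\in T_1$.
\end{proof}

Hence $h^*_1=2|E|-(n-1)$. The $h^*$-polynomial is palindromic of degree $n-1$ (see \cite{OT}), so it can be written as $\sum_i\gamma_it^i(1+t)^{n-1-2i}$. Comparing linear terms gives $\gamma_1=2(|E|-n+1)$, as found in \cite{KT_ribbon} and, by a short direct count, in \cite{DJKV}.

\begin{thebibliography}{99}

\bibitem{BBY}
S.~Backman, M.~Baker, and C.~H. Yuen,
\emph{Geometric bijections for regular matroids, zonotopes, and Ehrhart theory},
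Forum Math. Sigma \textbf{7} (2019), e45.

\bibitem{Bernardi}
O.~Bernardi,
\emph{A characterization of the Tutte polynomial via combinatorial embeddings},
Ann. Comb. \textbf{12} (2008), 139--153.

\bibitem{Cunningham}
W.~H. Cunningham,
\emph{A network simplex method},
Math. Programming \textbf{11} (1976), 105--116.

\bibitem{DJKV}
A.~D'Al\`i, M.~Juhnke-Kubitzke, D.~K\"ohne, and L.~Venturello,
\emph{On the gamma-vector of symmetric edge polytopes},
SIAM J. Discrete Math. \textbf{37} (2023), 487--515.

\bibitem{DOW}
G.~B. Dantzig, A.~Orden, and P.~Wolfe,
\emph{The generalized simplex method for minimizing a linear form under linear inequality restraints},
Pacific J. Math. \textbf{5} (1955), 183--195.

\bibitem{Ding}
C.~Ding,
\emph{A framework unifying some bijections for graphs and its connection to Lawrence polytopes},
arXiv:2306.07376.

\bibitem{Ferroni}
L.~Ferroni,
\emph{Symmetric edge polytopes are not gamma-positive},
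arXiv:2607.02424.

\bibitem{HJM}
A.~Higashitani, K.~Jochemko, and M.~Micha{\l}ek,
\emph{Arithmetic aspects of symmetric edge polytopes},
Mathematika \textbf{65} (2019), 763--784.

\bibitem{KT_ribbon}
T.~K\'alm\'an and L.~T\'othm\'er\'esz,
\emph{Ehrhart theory of symmetric edge polytopes via ribbon structures},
arXiv:2201.10501.

\bibitem{KT_semibalanced}
T.~K\'alm\'an and L.~T\'othm\'er\'esz,
\emph{Root polytopes and Jaeger-type dissections for directed graphs},
Mathematika \textbf{68} (2022), 1176--1220; arXiv:2105.00960.

\bibitem{KT_activities}
T.~K\'alm\'an and L.~T\'othm\'er\'esz,
\emph{$h^*$-vectors of graph polytopes using activities of dissecting spanning trees},
Algebr. Comb. \textbf{6} (2023), 1637--1651.

\bibitem{KV}
M.~K\"oppe and S.~Verdoolaege,
\emph{Computing parametric rational generating functions with a primal Barvinok algorithm},
Electron. J. Combin. \textbf{15} (2008), R16.

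\bibitem{MHNOH}
T.~Matsui, A.~Higashitani, Y.~Nagazawa, H.~Ohsugi, and T.~Hibi,
\emph{Roots of Ehrhart polynomials arising from graphs},
J. Algebraic Combin. \textbf{34} (2011), 721--749.

\bibitem{OT}
H.~Ohsugi and A.~Tsuchiya,
\emph{The $h^*$-polynomials of locally anti-blocking lattice polytopes and their $\gamma$-positivity},
Discrete Comput. Geom. \textbf{66} (2021), 701--722.

\end{thebibliography}

\end{document}
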